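# Embedding smooth germs in flows without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Llibre and Zhang proved that a smooth hyperbolic germ is the time-one map of a smooth vector field if its linear part $A$ has a weakly nonresonant real logarithm. We extend this theorem to non-hyperbolic germs and find its exact limits in terms of $A$. All germs with linear part $A$ embed if and only if both hypotheses of that theorem hold. All germs outside a set of infinite codimension embed if and only if $A$ has a weakly nonresonant real logarithm and at most one eigenvalue on the closed upper unit semicircle. For every $A$ with such a logarithm, we give a finite jet all of whose representatives embed.

## 1. Introduction

Smooth means $C^\infty$. Germs are taken at $0\in\mathbb R^n$, diffeomorphisms fix $0$, and vector fields vanish there. A hat denotes a Taylor series or a formal object. A germ $F$ *embeds* if it is the time-one map $\exp X$ of a smooth vector field $X$. A formal series or finite jet *forces embedding* if every smooth germ representing it embeds.

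A matrix $B$ with eigenvalues $\mu_1,\dots,\mu_n$ is *weakly nonresonant* if $\mu_j-\langle m,\mu\rangle\notin 2\pi i\mathbb Z\setminus\{0\}$ for all $j$ and all $m\in\mathbb Z_{\ge0}^n$ with $|m|\ge2$. For $A\in GL_n(\mathbb R)$ consider the condition

**(W)** $A=e^B$ for some real, weakly nonresonant $B$.

Let $\nu(A)$ be the number of eigenvalues $\lambda$ of $A$ with $|\lambda|=1$ and $\operatorname{Im}\lambda\ge0$, counted with multiplicity. Thus $A$ is hyperbolic exactly when $\nu(A)=0$.

### Known results

Li, Llibre and Zhang [LLZ] proved that **if (W) holds and $\nu(A)=0$, then every smooth germ with linear part $A$ embeds.** The formal part goes back to Lewis [L], and the passage from formal to smooth to Chen [C]. Zhang [Z1] gave a direct proof and counterexamples for particular weakly resonant matrices. He also asked which non-hyperbolic germs embed.

Ribón [Ri] characterized by normal forms the formal and the hyperbolic germs that embed with a prescribed logarithm $B$; see also Reich and Schwaiger [RS]. He settled a conjecture of Zhang and gave a non-embedding criterion for a fixed $B$, under extra hypotheses. This does not determine the matrices $A$ for which all germs embed, since $A$ may have a continuum of logarithms.

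In the non-hyperbolic case there are embedding theorems of Takens [T] on the line, of Dumortier, Rodrigues and Roussarie [DRR] in the plane, and of Zhang [Z2] for integrable germs. Belitskii proved that formal conjugacy implies smooth conjugacy for certain quasi-hyperbolic maps [B1, B2]. He also proved it for nondegenerate vector fields with one zero eigenvalue or one imaginary pair [B3].

### New results

Assume (W) and fix $B$. Every formal diffeomorphism $\hat F$ with linear part $A$ equals $\exp\hat X$ for a unique formal field $\hat X$ with linear part $B$ (see §2). If $\nu(A)=1$, a Poincaré–Dulac normal form of $\hat X$, restricted to the centre space, reads
$$\dot r=\hat a(r)\qquad\text{or, in polar coordinates,}\qquad \dot r=\hat a(r),\quad\dot\theta=\hat b(r).\tag{1}$$
Call $\hat F$ *nondegenerate* if $\hat a\ne0$. In the first case this means that the fixed point has finite multiplicity. In the second it means that some Lyapunov coefficient is nonzero.

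**Theorem 1.** *Let $A\in GL_n(\mathbb R)$. All series and jets below have linear part $A$.*

* **(a)** *If (W) holds and $\nu(A)=1$, a formal diffeomorphism forces embedding if and only if it is nondegenerate.*
* **(b)** *If (W) holds, then for any value of $\nu(A)$ an explicit $(2n+1)$-jet forces embedding.*
* **(c)** *If (W) holds and $\nu(A)\ge2$, there is a finite jet such that every formal series extending it is the Taylor series of a germ that does not embed.*
* **(d)** *If (W) fails, there is a finite jet none of whose representatives embeds, even formally.*

A set of germs with linear part $A$ has *infinite codimension* if its $k$-jets lie in algebraic sets whose codimension, among $k$-jets with linear part $A$, tends to infinity with $k$.

**Corollary 2.**

1. *All smooth germs with linear part $A$ embed if and only if (W) holds and $\nu(A)=0$.*
2. *All of them outside a set of infinite codimension embed if and only if (W) holds and $\nu(A)\le1$.*

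This answers Zhang's question at the level of linear parts, in every dimension and for every Jordan structure. To my knowledge, Theorem 1 in this generality and Corollary 2 are new, apart from the implication proved in [LLZ].

The sufficiency in (a) is a discrete-time counterpart of [B3]. Special cases of our positive results overlap with [T, DRR, B1, B2]. The obstructions in §5 develop the idea behind the Kopell–Mather obstruction on an interval [K] and the elliptic sectors of [DRR]. We do not classify all Taylor series that force embedding when $\nu(A)\ge2$.

## 2. Preliminaries

By Borel's theorem every formal coordinate change has a smooth representative. Hence forcing embedding is invariant under formal conjugacy.

**Formal logarithms.** For $\hat X=Bx+X_2+X_3+\cdots$, the term of degree $k$ in $\exp\hat X$ is
$$A\int_0^1e^{-sB}X_k(e^{sB}x)\,ds+(\text{a polynomial in }X_2,\dots,X_{k-1}).$$
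The integral operator has eigenvalues $\int_0^1e^{s(\langle m,\mu\rangle-\mu_j)}ds$. These are nonzero when $B$ is weakly nonresonant. In that case $\exp$ is a polynomial isomorphism from $k$-jets of fields with linear part $B$ to $k$-jets of maps with linear part $A$.

Weak nonresonance also excludes nonzero eigenvalues in $2\pi i\mathbb Q$. So $\nu(A)$ is then the number of eigenvalues $i\omega$ of $B$ with $\omega\ge0$.

**Adapted fields.** For any real $B$, declare a real Jordan basis orthonormal. Then $B=\Delta+S+N$, with commuting terms that are diagonal, skew and nilpotent respectively. Let $E^-,E^c,E^+$ be the negative, zero and positive spaces of $\Delta$. Write $x=(u,y)$, with $u\in E^c$ and $y=(y_-,y_+)\in E^h=E^-\oplus E^+$.

A formal field $\hat X=\sum X_k$ in Poincaré–Dulac normal form commutes with both $\Delta$ and $S$. Realize it by a Borel sum $X=\sum\chi(|x|^2/\varepsilon_k)X_k$, where $\chi$ is a cutoff. Each summand, and hence $X$, has the following properties:

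* it commutes with $e^{tS}$;
* it is tangent to $E^c\oplus E^-$ and to $E^c\oplus E^+$;
* its derivative at every point of $E^c$ commutes with $\Delta$.

We call such an $X$ *adapted*.

Our positive results follow from the next theorem, which does not assume (W).

**Theorem 3.** *Let $\hat X$ be in normal form, with linear part $B$. Then $\exp\hat X$ forces embedding under either of the following hypotheses.*

**(H1)** *$B|E^c$ has just a simple eigenvalue $0$ or a simple pair $\pm i\omega$, and $\hat a\neq0$ in (1).*

**(H2)** *There are an integer $d\ge1$ and dilations $\delta_s=s^W$ of $E^c$, where $W$ is diagonalizable with positive integer eigenvalues and commutes with $S$, such that:*

* *$\hat X|E^c=Su+\sum_{j\ge d}Z_j$, where $Z_j(\delta_su)=s^j\delta_sZ_j(u)$;*
* *the origin is asymptotically stable for $Z_d$ or for $-Z_d$;*
* *$(D\hat X(\delta_su,0)-B)|E^h=O(s^{md})$, where $m$ is the size of the largest complex Jordan block of $B|E^h$.*

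## 3. Proof of Theorem 3

### 3.1. A difference equation

Let $\Sigma$ be a compact manifold, possibly a finite set, and put $\mathcal C=[1,\infty)\times\Sigma$. Derivatives are taken along $\partial_t$ and along vector fields on $\Sigma$. A smooth function on $\mathcal C$ is *tempered* if each of its derivatives, including the function itself, is $O(t^a)$ for some $a$. It is *rapid* if each derivative is $O(t^{-a})$ for every $a$.

Fix a real vector space $\mathcal Q$ of real tempered functions of $t$ such that $tq'(t)\to+\infty$ or $-\infty$ for every nonzero $q\in\mathcal Q$. A matrix function $L$ is *reducible* if $L^{\pm1}$ are tempered and
$$L(t,\sigma)=P(t+1,\sigma)\,e^{Q(t+1)-Q(t)}P(t,\sigma)^{-1}+\text{rapid}.$$
Here $P$ is complex, $P^{\pm1}$ are tempered, and $Q$ is diagonal with entries in $\mathcal Q$. Reducibility is preserved by inverse transposes, tensor products, symmetric powers, and rapid perturbations that keep $L$ invertible.

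**Lemma 4.** *Let $L$ be real and reducible. Let $\Psi(t,\sigma,w)$ and its $w$-derivatives be tempered, uniformly for small $w$. Suppose that $\Psi(\cdot,0)$ and $D_w\Psi(\cdot,0)$ are rapid. Then*
$$w(t+1,\sigma)=L(t,\sigma)w(t,\sigma)+\Psi(t,\sigma,w(t,\sigma))$$
*has a rapid solution for large $t$.*

*Proof.* Extend $\Psi$ to complex $w$ as $\Psi(\operatorname{Re}w)$. The real part of a complex solution is then a real solution. The substitution $w=Pv$ gives
$$v(t+1)=\Lambda v+\Psi_1(v),\qquad \Lambda=e^{Q(t+1)-Q(t)},$$
where $\Lambda$ is tempered. For some $a$ and all large $t$, the map $\Psi_1$ has the stated properties on $|v|\le t^{-a}$, and $|D_v^2\Psi_1|\le t^a$ there.

Work on $t\ge T$, with the norms $\|f\|_l=\sup t^l|f|$. For a diagonal entry $q$ of $Q$, put
$$\mathcal Gf(t)=\begin{cases}-\sum_{j\ge0}e^{q(t)-q(t+j+1)}f(t+j)&\text{if }q=0\text{ or }tq'\to+\infty,\\[2pt] \sum_{1\le j<t-T}e^{q(t)-q(t-j+1)}f(t-j)&\text{if }tq'\to-\infty.\end{cases}$$
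Componentwise, this solves $v(t+1)=\Lambda v+f$. It is the only solution tending to $0$ in the first case, and the only one vanishing on $[T,T+1]$ in the second.

In the first case $e^{q(t)-q(s)}\le C$ for $s\ge t$. In the second, $e^{q(t)-q(s)}\le C_l(s/t)^l$ for $s\le t$ and every $l\ge0$. Therefore
$$\|\mathcal Gf\|_l\le C_l\|f\|_{l+2},$$
with constants independent of $T$. Termwise differentiation shows that $\mathcal Gf$ is rapid if $f$ is rapid and vanishes near $T$.

Let $\chi(t)\in[0,1]$ be smooth, vanish near $T$, and equal $1$ for $t\ge T+1$. Put $m=a+3$. On the ball $\|v\|_m\le1$ we have $|D_v\Psi_1|\le Ct^{-3}$. So for large $T$ the map $v\mapsto\mathcal G(\chi\Psi_1(v))$ is a $\frac12$-contraction of this ball into itself. Its iterates $v_k$, starting from $v_0=0$, are rapid and converge to a solution on $t\ge T+1$.

It remains to bound the derivatives of $v_k$ uniformly in $k$. The inequality $|\Psi_1(v_k)|\le|\Psi_1(0)|+Ct^{-3}|v_k|$ gives $\|v_{k+1}\|_{l+1}\le C_l'(1+\|v_k\|_l)$. Hence $(v_k)$ is bounded in every norm.

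Suppose the same holds for all derivatives of order less than $r$, and let $\partial$ have order $r$. Differentiating the recursion and using the uniqueness above gives
$$\partial v_{k+1}=\mathcal G\big(\chi D_v\Psi_1(v_k)\,\partial v_k+f_k\big),$$
where $(f_k)$ is bounded in every norm. Thus $\|\partial v_{k+1}\|_m\le\frac12\|\partial v_k\|_m+C$, so $(\partial v_k)$ is bounded in $\|\cdot\|_m$. Since $D_v\Psi_1(v_k)$ is bounded in every norm, the same formula bounds $\partial v_k$ in every norm. By Arzelà–Ascoli, the limit is smooth and rapid. ∎

### 3.2. A conjugacy criterion

Let $X$ be adapted, with flow $\phi_t$. Put $G=\phi_1$, $g=G|E^c$ and $M(u)=DG(u,0)|E^h$.

Call $X$ *tame* if there is a compact hypersurface $\Sigma\subset E^c$ such that $\gamma(t,\sigma)=\phi_{t-1}(\sigma)$ maps $\mathcal C$ diffeomorphically onto a punctured neighbourhood of $0$ in $E^c$, and:

* **(T1)** $\gamma$ and $(D\gamma)^{-1}$ are tempered, and $C^{-1}t^{-b}\le|\gamma|\le Ct^{-a}$ for some $a,b>0$;
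* **(T2)** $DG(\gamma)$ and $M(\gamma)$ are reducible, with the same $\mathcal Q$.

If $\dim E^c=1$, we apply this definition to each half-line separately. By (T1) and the chain rule, composition with $\gamma$ identifies functions flat at $0$ with rapid functions.

**Proposition 5.** *Suppose that $X$ or $-X$ is tame; if $\dim E^c=1$, the sign may depend on the half-line. Then every smooth $F$ with $\hat F=\hat G$ is smoothly conjugate to $G$, and so embeds.*

*Proof.* **Step 1: jets along $E^c$.** We solve $F\circ H=H\circ G$ by a series $H=\mathrm{id}+\sum_{k\ge0}h_k(u,y)$. Here $h_k$ is homogeneous of degree $k$ in $y$, with coefficients flat at $u=0$.

Replacing $F,G$ by their inverses if necessary, assume that $X$ is tame. If $\dim E^c=1$, we work on each half-line separately, and the flat coefficients glue at $0$.

At order zero, $w=h_0\circ\gamma$ must satisfy $w(t+1)=F(\gamma+w)-G(\gamma)$. Lemma 4, with $L=DG(\gamma)$, solves this for $t\ge T_0$.

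At order $k\ge1$ the equation is
$$h_k(g(u),M(u)y)=DF(u+h_0(u))\,h_k(u,y)+f_k(u,y).$$
The term $f_k$ is determined by $h_0,\dots,h_{k-1}$. It is flat at $u=0$, because these terms and $F-G$ are flat. The operator $h\mapsto DF(\gamma+w)\circ h\circ M(\gamma)^{-1}$ is reducible by (T2). So Lemma 4 gives $h_k$ for large $t$. Solving the affine recursion backwards extends it smoothly to all $t\ge T_0$.

All the $h_k$ are now defined on one neighbourhood of $0$ in $E^c$. Borel's theorem with parameters realizes the series by a local diffeomorphism. After conjugating by it, we may assume that $F-G$ is flat along $E^c$.

**Step 2: a one-sided statement.** *If $G'-G$ is flat along $\{y_-=0\}$, then $G'$ is conjugate to $G$ by a map that equals the identity to infinite order along $\{y_-=0\}$.*

We use the classical wave-operator argument; compare [N]. Cut off the nonlinear parts of both maps with the same cutoff. They become global diffeomorphisms that are $C^1$-close to $A$, are linear outside a compact set, and preserve $\{y_-=0\}$. In a suitable norm, $|y_-(G'x)|\le\kappa|y_-(x)|$ with $\kappa<1$.

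Write $G^{-1}G'=\mathrm{id}+\rho$, where $\rho$ has compact support and is flat along $\{y_-=0\}$. For $H_k=G^{-k}G'^k$ we have
$$H_{k+1}-H_k=\Big(\int_0^1DG^{-k}(\mathrm{id}+s\rho)\,\rho\,ds\Big)\circ G'^k .$$
The derivatives of $G^{-k}$ and $G'^k$ of orders $1,\dots,r+1$ are $O(C_r^k)$. Each derivative of $\rho$, evaluated at $G'^kx$, is $O(\kappa^{kl})$ for every $l$, locally uniformly in $x$. So $H_k$ converges in $C^\infty$ on compact sets. The limit $H$ satisfies $HG'=GH$, and $H-\mathrm{id}$ is flat along $\{y_-=0\}$.

Passing to inverses gives the same statement for $\{y_+=0\}$.

**Step 3.** Let $\beta$ be smooth and homogeneous of degree $0$ on $E^h\setminus\{0\}$, with $\beta=0$ for $|y_+|\le|y_-|$ and $\beta=1$ for $|y_+|\ge2|y_-|$. Then $G'=G+\beta\cdot(F-G)$ is smooth, and $G'-G$ is flat along $\{y_+=0\}$.

Step 2 gives $H$ with $H^{-1}G'H=G$ and $H-\mathrm{id}=O(|y|^2)$. Near $0$, this $H$ maps $\{y_-=0\}$ into the cone $|y_+|\ge3|y_-|$, on which $F-G'$ is flat. Hence $H^{-1}FH-G$ is flat along $\{y_-=0\}$. A second application of Step 2 finishes the proof. ∎

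### 3.3. Tameness under (H1)

On $E^c$, or on either half-line, $X$ has the form (1) with smooth $a,b$. After reversing time if necessary, $a(r)=-cr^{d+1}+\cdots$ with $c>0$ and $d\ge1$. So $r(t)\asymp t^{-1/d}$ and $\theta=\sigma+\int_1^tb\,dt$. Property (T1) follows.

The matrix $DG(\gamma)$ is the propagator from $t$ to $t+1$ of $\dot v=DX(\gamma)v$. We first remove the angle, when there is one.

The orthogonal matrix $T=e^{2\pi S/\omega}$ fixes $E^c$ pointwise, so it commutes with $DX(u,0)$. Choose a complex polynomial $K$ in $T$ with $e^{2\pi K}=T$, and put $S'=S/\omega-K$. Then
$$e^{2\pi S'}=I,\qquad DX(re^{i\theta})=e^{\theta S'}DX(r)e^{-\theta S'}.$$
The substitution $v=e^{\theta S'}w$ is therefore single-valued and tempered. It gives $\dot w=C(r)w$, with $C$ smooth. On a half-line the equation already has this form, and we put $S'=0$.

We apply the Hukuhara–Turrittin theorem [W, §19] to $dw/dr=(\hat C/\hat a)w$. It states that a linear system over $\mathbb C((r))$ has a formal fundamental matrix $\hat P\,r^Je^{Q_0}$, where for some integer $p\ge1$:

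* $\hat P\in GL_n(\mathbb C((r^{1/p})))$;
* $Q_0$ is diagonal, with entries in $r^{-1/p}\mathbb C[r^{-1/p}]$;
* $J$ is constant and commutes with $Q_0$.

By Borel's theorem in the variable $r^{1/p}$, realize $\hat P$ by a matrix function $P_0$, invertible for small $r>0$. Then $V=P_0r^Je^{Q_0}$ satisfies $\dot V=(C+\text{rapid})V$. By variation of constants, $V(t+1)V(t)^{-1}$ differs from the propagator of $C$ by a rapid function.

Hence $DG(\gamma)$ is reducible, with
$$P=e^{\theta S'}P_0\,r^Je^{i\operatorname{Im}Q_0},\qquad Q=\operatorname{Re}Q_0 .$$
For $\mathcal Q$ take the real span of the functions $r(t)^{-\alpha}$, $\alpha>0$. This space has the required property because $t\frac{d}{dt}r^{-\alpha}\asymp r^{-\alpha}$. The same argument on $E^h$ applies to $M$, which proves (T2).

### 3.4. Tameness under (H2)

Reverse time if necessary, so that $Z_d$ is asymptotically stable. By Rosier's theorem [Ro], an asymptotically stable weighted homogeneous field has a positive definite weighted homogeneous Lyapunov function. Away from $0$, this function is smooth and has strictly negative derivative along the field.

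Average this function over the closure of $\{e^{tS}\}$ and take a root. We obtain an $S$-invariant function $\varrho$ of weighted degree $1$, with $X\varrho\asymp-\varrho^{d+1}$ near $0$ in $E^c$. Let $\Sigma$ be a small level set of $\varrho$. Then $\varrho(\gamma)\asymp t^{-1/d}$.

The matrix $C=DX(\gamma)-\Delta$ commutes with $\Delta$. Therefore
$$D\phi_{t-1}(\sigma)=P(t,\sigma)e^{(t-1)\Delta},\qquad \dot P=CP,\quad P(1,\sigma)=I.$$

On $E^c$, the substitution $v=t^{-W/d}w$ turns $\dot v=Cv$ into $\dot w=(S+O(1/t))w$. On $E^h$ we have $C=S+N+O(t^{-m})$. There the substitution $v_j=t^{-j}w_j$, along Jordan chains ordered so that $(Nv)_j=v_{j+1}$, gives the same form. Since $S$ is skew, $P^{\pm1}$ grow at most polynomially.

Now $D\gamma(t,\sigma)=P(t,\sigma)D\gamma(1,\sigma)$. Suppose the derivatives of $\gamma$ up to order $k$ grow polynomially. Then so do those of $C$, and by variation of constants so do those of $P^{\pm1}$. This bounds the derivatives of $\gamma$ of order $k+1$.

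By induction, $\gamma$, $P^{\pm1}$ and $(D\gamma)^{-1}$ are tempered. This proves (T1), and (T2) with $\mathcal Q=\mathbb Rt$. Theorem 3 now follows from Proposition 5. ∎

## 4. The positive parts of Theorem 1

Case (H1) of Theorem 3 gives the sufficiency in Theorem 1(a).

For (b), we may assume $E^c\ne0$, by [LLZ]. Let $u_j$ collect the $j$-th coordinates of all Jordan chains in $E^c$. Then $(Nu)_j=u_{j+1}$, with missing coordinates read as zero. Put
$$X_0(x)=Bx-|u_1|^2u.$$
This field is in normal form. Give $u_j$ the weight $2j-1$. Then $X_0|E^c=Su+Z_2$, where $Z_2=Nu-|u_1|^2u$.

The solutions of $Z_2$ are
$$u_j(t)=p^{(j-1)}(t)\Big(1+2\int_0^t|p|^2\Big)^{-1/2},\qquad p(t)=(e^{tN}u(0))_1.$$
For polynomials of bounded degree, scaling and equivalence of norms give $|p^{(j-1)}(t)|^2\le Ct^{1-2j}\int_0^t|p|^2$. So $|u_j(t)|^2\le Ct^{1-2j}$, uniformly in $u(0)$. Together with $|u(t)|\le|e^{tN}u(0)|$, this proves asymptotic stability.

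Suppose that $F$ has the same $(2n+1)$-jet as $\exp X_0$. By §2, its formal logarithm has the same $(2n+1)$-jet as $X_0$. It can be normalized without changing that jet. It then satisfies (H2) with $d=2$, so $F$ embeds. ∎

## 5. Flat obstructions

Let $G=\exp X$ preserve $E^c$. We shall take $F=G\circ(\psi\times\mathrm{id})$, where $\psi$ is a diffeomorphism of $E^c$. It will consist of a sequence of perturbations of the identity whose supports are disjoint, avoid $0$, and converge to $0$. If the perturbations tend to the identity fast enough, then $\psi$ is smooth and $\hat F=\hat G$.

A *scaling by $\kappa$ at $p$* is a perturbation supported near $p$ that fixes $p$ and has derivative $\kappa I$ there. With a fixed support, it can be chosen to tend to the identity in $C^\infty$ as $\kappa\to1$.

Suppose that $F=\exp Y$, and let $(x_k)_{k\in\mathbb Z}$ be an orbit in $E^c$ that stays sufficiently close to $0$. Then
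$$Y(x_{k+1})=DF(x_k)Y(x_k),\qquad Y(x_k)\in E^c,\qquad Y(x_k)\neq0\ \text{ if }F(x_k)\ne x_k.\tag{2}$$
For the middle assertion, note that the $E^h$-components form a bounded solution of a linear recursion uniformly close to the hyperbolic map $A|E^h$. Such a solution is zero.

### 5.1. Necessity in Theorem 1(a)

Suppose $\hat a=0$. The adapted field of §2 then has $a\equiv0$. Write $f=F|E^c$.

**The case $\dim E^c=2$.** Here $G|E^c$ rotates each circle about $0$. Take disjoint annuli shrinking to $0$. In each one, adjust the rotation angle slightly so that some point $p$ has minimal period $q>1$. The derivative of the return map at $p$ is unipotent.

A scaling by $\kappa\ne1$ at $p$ makes both eigenvalues of $Df^q(p)$ equal to $\kappa$. But by (2), an embedding field would give a nonzero fixed vector of $Df^q(p)$ in all sufficiently small annuli. So $F$ does not embed.

**The case $\dim E^c=1$.** Here $G|E^c=\mathrm{id}$. Take disjoint intervals converging to $0$. In each one, create hyperbolic fixed points $\alpha<\beta$ with $f(x)>x$ between them. Fix an orbit $(x_k)$ running from $\alpha$ to $\beta$.

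By (2), an embedding field $Y$ is tangent to these intervals near $0$ and vanishes at $\alpha$ and $\beta$. Its derivatives there are $\log f'(\alpha)$ and $\log f'(\beta)$. Hence
$$0\ne Y(x_0)=\log f'(\beta)\lim_{k\to+\infty}\frac{x_k-\beta}{(f^k)'(x_0)}=\log f'(\alpha)\lim_{k\to-\infty}\frac{x_k-\alpha}{(f^k)'(x_0)}.$$
The last two expressions depend only on $f$. In every interval where they are equal and nonzero, add a scaling by $\kappa\neq1$ at $x_0$. This divides the first by $\kappa$ and leaves the second unchanged. The resulting $F$ does not embed. ∎

### 5.2. Small homoclinic loops prevent embedding

**Lemma 6.** *Let $X$ be tangent to $E^c$. Suppose it has nonconstant trajectories $\gamma_i:\mathbb R\to E^c$ that tend to $0$ at both ends, with $\sup|\gamma_i|\to0$. Suppose also that for some integer $\ell$, every nonzero $E^c$-valued solution $v$ of the variational equation along any $\gamma_i$ satisfies*
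$$|v(s)|/|\gamma_i(s)|^{\ell}\to\infty\qquad(s\to\pm\infty).$$
*Then $\exp\hat X$ does not force embedding.*

*Proof.* We may assume that the trajectories are distinct. Let $\mathcal J$ be the space of polynomial vector fields of degree at most $\ell$, and put $e=\dim\mathcal J$.

On each $\gamma_i$ choose points $p_{i0},\dots,p_{ie}$ lying on distinct $G$-orbits. The union of all these orbits accumulates only at $0$. Let $\psi$ consist of scalings by $\kappa_{ij}$ at $p_{ij}$, with supports that meet no other point of these orbits. The chosen orbits are then also orbits of $F$.

Fix $p=p_{ij}$, a field $z\in\mathcal J$, and a sign. By hypothesis, at most one $v\in E^c$ satisfies
$$DG^k(p)v-z(G^kp)=O(|G^kp|^\ell)\qquad(k\to\pm\infty).$$
Call it $L^\pm_{ij}z$. Each $L^\pm_{ij}$ is a linear map defined on a subspace of $\mathcal J$, and it does not depend on $\psi$.

Suppose $F=\exp Y$, and let $z$ be the $\ell$-jet of $Y$. For large $i$, (2) gives
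$$L^-_{ij}z=Y(p_{ij})\ne0,\qquad L^+_{ij}z=\kappa_{ij}Y(p_{ij}).$$
Thus $(\kappa_{i0},\dots,\kappa_{ie})\in\mathbb R^{e+1}$ lies in the image of the map
$$z\longmapsto\big(\langle L^+_{ij}z,L^-_{ij}z\rangle/|L^-_{ij}z|^2\big)_{0\le j\le e}.$$
This is a smooth map on an open subset of a space of dimension at most $e$. Its image therefore has measure zero.

For each $i$, choose the tuple outside this image and sufficiently close to $(1,\dots,1)$. Then $F$ does not embed. ∎

### 5.3. Polynomial models with loops

For $t\in\mathbb R$ and $c>1$, put $R=(t^2+c^2)^{1/2}$. A function of $(t,c)$, and possibly of further variables in a unit ball, is *moderate* if each of its derivatives is $O(R^a)$ for some $a$.

**Lemma 7.** *Assume (W) and $\nu(A)\ge2$. Then there exist:*

* *a $B$-invariant subspace $U\subset E^c$ and a polynomial field $Z$ on $U$ with linear part $B|U$;*
* *real polynomials $\rho,\alpha$ vanishing at $0$, with $Z\rho=\alpha\rho$;*
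* *a local diffeomorphism $\Gamma(t,c,\theta)$ into $U$ and a function $h(t,c)>0$, with $Z\circ\Gamma=h\,\partial_t\Gamma$.*

*Moreover $|\Gamma|\le CR^{-1/4}$, $\rho\circ\Gamma>0$, and $\Gamma$, $(D\Gamma)^{-1}$, $h^{\pm1}$, $1/(\rho\circ\Gamma)$ are moderate.*

*Proof.* The functions $\xi=(R-t)/R^2$ and $\eta=(R+t)/R^2$ lie between $1/(2R^3)$ and $2/R$. They satisfy
$$\partial_t\xi=a\xi,\qquad\partial_t\eta=b\eta,\qquad\text{where } a=\tfrac12(\xi-3\eta),\quad b=\tfrac12(3\xi-\eta).\tag{3}$$
The map $(t,c)\mapsto(\xi,\eta)$ is inverted by
$$R=2/(\xi+\eta),\qquad t=R^2(\eta-\xi)/2,\qquad c=R^2\sqrt{\xi\eta}.$$
So its inverse Jacobian is moderate. Since $\nu(A)\ge2$, one of three cases occurs.

**Case 1: $B|E^c$ has at least two real Jordan blocks.** Choose $U$ so that $B\zeta=(i\omega_1\zeta_1,i\omega_2\zeta_2)$ on it. Here $\zeta_j$ is real if $\omega_j=0$, and complex otherwise.

Put $\xi=|\zeta_1|^2$ and $\eta=|\zeta_2|^2$ in the formulas for $a,b$. Take
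$$Z=B\zeta+\tfrac12(a\zeta_1,b\zeta_2),\qquad \Gamma=\big(\sqrt\xi\,e^{i(\omega_1t+\theta_1)},\sqrt\eta\,e^{i(\omega_2t+\theta_2)}\big),$$
with $\rho=|\zeta_1|^2$ and $h=1$. Omit $\theta_j$ when $\omega_j=0$.

**Case 2: there is one block, nilpotent and of size at least $2$.** Choose $U=\mathbb R^2$ with $B\zeta=(\zeta_2,0)$. Take
$$Z=(\zeta_2-\zeta_1^2,\,-\zeta_1\zeta_2),\qquad\Gamma=(2t/R^2,\,2/R^2),$$
with $\rho=\zeta_2$ and $h=1$. Here $\det D\Gamma=-8c/R^6$.

**Case 3: there is one real block, not semisimple, with eigenvalues $\pm i\omega\neq0$.** Choose $U=\mathbb C^2$ with $B\zeta=i\omega\zeta+(\zeta_2,0)$. Put $\rho=\operatorname{Im}(\bar\zeta_1\zeta_2)$. For $z\in\mathbb C^2$, define
$$I_j=|z_j|^2,\qquad\Omega=I_1-I_2,\qquad\pi(z)=\big(z_1+z_2,\ i\Omega(z_1-z_2)\big).$$
Then $\rho\circ\pi=\Omega^2$. The map $\pi:\{\Omega\ne0\}\to\{\rho>0\}$ is a double cover whose deck transformation swaps $z_1$ and $z_2$. Its inverse branches are $z_{1,2}=\frac12(\zeta_1\pm\zeta_2/(i\Omega))$, with $\Omega$ either square root of $\rho$.

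Put $\xi=\Omega^2$ and $\eta=I_1I_2$ in the formulas for $a,b$. The polynomial field
$$Y=\tfrac14\big((2bI_2+a\Omega)z_1,\ (2bI_1-a\Omega)z_2\big)$$
is invariant under the swap. It satisfies $Y\xi=(I_1+I_2)a\xi$ and $Y\eta=(I_1+I_2)b\eta$.

The components of $\pi_*Y$ are polynomials in $\zeta,\bar\zeta,\Omega^{\pm1}$ and are even in $\Omega$. Hence they are polynomials in $\zeta,\bar\zeta,\rho^{-1}$. For large $k$, the field
$$Z=i\omega\zeta+(\zeta_2,-\rho\zeta_1)+\rho^k\pi_*Y$$
is therefore polynomial, with linear part $B|U$. The sum of its first two terms lifts to $\dot z_{1,2}=i(\omega\pm\Omega)z_{1,2}$ and preserves $\rho$. So $\rho^2$ divides $Z\rho$ when $k$ is large.

Now let $\xi,\eta$ be the functions of $(t,c)$ in (3). Define $\Gamma=\pi(z)$ by
$$I_{1,2}=\tfrac12\big(\sqrt{\xi+4\eta}\pm\sqrt\xi\big),\qquad h=\xi^k(I_1+I_2),\qquad\arg z_{1,2}=\theta_{1,2}+\int_0^t\frac{\omega\pm\sqrt\xi}{h}\,dt.$$
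Then $Z\circ\Gamma=h\,\partial_t\Gamma$ and $|z|\le CR^{-1/4}$. The functions $\Omega$, $I_1$, $I_2=\eta/I_1$ and their reciprocals are moderate. The remaining bounds follow from the explicit inverses above. ∎

### 5.4. Proof of Theorem 1(c)

Choose a complement of $U$ in $E^c$, and write $B(\zeta,w)=(B\zeta+B_1w,\,B_2w)$. For a large integer $m$, define
$$X_0(\zeta,w,y)=\big(Z(\zeta)+B_1w,\ \ B_2w+m\alpha(\zeta)w,\ \ By\big).$$
Its linear part is $B$. We show that the $K$-jet of $\exp X_0$ has the required property when $K$ is large.

By §2, any series extending this jet is $\exp\hat X$, with $\hat X=X_0+O(|x|^{K+1})$. The formal centre manifold of $\hat X$ is a graph $y=O(|u|^{K+1})$. Straightening it does not change the $K$-jet. So we may realize $\hat X$ by a smooth field $X$ tangent to $E^c$, with $X-X_0=O(|x|^{K+1})$. It suffices to check the hypotheses of Lemma 6.

**A chart.** Put $\tau=\int_0^tdt/h$. For $|p|<1$, consider the local diffeomorphism into $E^c$ given by
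$$\tilde\Gamma(t,c,\theta,p)=\big(\Gamma,\ \rho(\Gamma)^me^{\tau B_2}p\big).$$
The matrices $e^{\pm\tau B_2}$ are moderate, because $B_2$ has imaginary spectrum. The pullback of $X_0-(B_1w,0,0)$ is exactly $h\partial_t$.

The matrix $D\tilde\Gamma$ is block triangular, and its second row has the common factor $\rho(\Gamma)^m$. So the pullback of $(B_1w,0,0)$ is $\rho(\Gamma)^m$ times a moderate field whose growth exponents do not depend on $m$. Recall that $\rho(\Gamma)=O(R^{-1/4})$. For fixed $m$, both $\tilde\Gamma$ and $(D\tilde\Gamma)^{-1}$ are moderate.

Choosing first $m$ and then $K$ large, we obtain
$$|\tilde\Gamma|\le CR^{-1/4},\qquad\tilde\Gamma^*X=h(\partial_t+E),\qquad|E|+|DE|\le CR^{-2}.$$
The choices of $m$ and $K$ do not depend on $X$.

**The loops.** Put $q=(c,\theta,p)$. Where $c$ is large, the trajectories are graphs of solutions of
$$dq/dt=f(t,q),\qquad|f|+|D_qf|\le CR^{-2}.$$
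Since $\int_{\mathbb R}R^{-2}dt=\pi/c$, the solution with $q(0)=(c_0,0,0)$ exists for all $t$ when $c_0$ is large. It stays within $O(1/c_0)$ of $q(0)$. Its image is a nonconstant trajectory of $X$ of size $O(c_0^{-1/4})$ that tends to $0$ at both ends.

**The variational equation.** Let $(v_t,v_q)$ be a nonzero solution of the variational equation, written in the chart. Then $\sigma=v_q-fv_t$ solves $d\sigma/dt=(D_qf)\sigma$. The coefficient is integrable, so either $|\sigma|$ is bounded away from zero or $\sigma\equiv0$. In the second case the solution is a nonzero constant multiple of $h(\partial_t+E)$.

In both cases its length in the original coordinates is at least a positive constant times $R^{-a}$. The exponent $a$ is independent of the solution and of the trajectory. Lemma 6 therefore applies with any $\ell>4a$. ∎

## 6. Proof of Theorem 1(d)

We use the Jordan–Chevalley decomposition of jets, as Ribón does [Ri, §2]. A $k$-jet of a diffeomorphism or vector field has unique commuting semisimple and unipotent (respectively nilpotent) parts. They are real if the jet is real. The exponential respects these decompositions and is injective on nilpotent jets.

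Write $A=A_se^N$, with $A_s$ semisimple and $N$ nilpotent and commuting with $A_s$. Let $\Lambda$ be the spectrum, and let $V_\lambda\subset\mathbb C^n$ be the eigenspaces of $A_s$. We construct one jet whose embeddability implies (W).

**Types.** A *type* is a pair $\tau=(m,\lambda)\in\mathbb Z_{\ge0}^\Lambda\times\Lambda$ with $|m|\ge2$ and $\prod_\kappa\kappa^{m_\kappa}=\lambda$. It *involves* $\lambda$ and every $\kappa$ with $m_\kappa>0$. Put $d(\tau)=m-e_\lambda\in\mathbb Z^\Lambda$.

A field of type $\tau$ is a polynomial map into $V_\lambda$ that is homogeneous of degree $m_\kappa$ in the $V_\kappa$-variable for each $\kappa$. The nonlinear part of any jet commuting with $A_s$ is a sum of such fields.

Call $(m,\lambda)$ *decomposable* if $m=m'-e_\kappa+m''$ for types $\tau'=(m',\lambda)$ and $\tau''=(m'',\kappa)$ with $m'_\kappa>0$. The bracket of two nonlinear fields commuting with $A_s$ contains only decomposable types. In a decomposition:

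* $\tau'$ and $\tau''$ have smaller degree than $\tau$;
* $d(\tau)=d(\tau')+d(\tau'')$;
* every eigenvalue involved in $\tau$ is involved in $\tau'$ or $\tau''$.

Let $I$ be the set of eigenvalues involved in some type. Use induction on the degree and the fact that subgroups of $\mathbb Z^\Lambda$ are finitely generated. We obtain a finite set $\mathcal T$ of indecomposable types, closed under complex conjugation, with two properties. Its members involve all of $I$. Their vectors $d(\tau)$ generate the same group as the vectors of all types.

**The jet.** Let $p_\lambda\ge0$ be maximal with $N^{p_\lambda}|V_\lambda\ne0$. Choose $v_\lambda\in V_\lambda$ and $\ell_\lambda\in V_\lambda^*$ with $\ell_\lambda(N^{p_\lambda}v_\lambda)=1$. Make these choices compatible with complex conjugation, so that they are real when $\lambda$ is real. Put
$$Y_\tau=\Big(\prod_\kappa\ell_\kappa^{m_\kappa}\Big)v_\lambda,\qquad Y=Nx+\sum_{\tau\in\mathcal T}Y_\tau,\qquad F=A_s\circ\exp Y.$$
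The field $Y$ is real and nilpotent, and it commutes with $A_s$. Let $k\ge1$ be at least the degree of $Y$.

Suppose that the $k$-jet of $F$ equals that of $\exp X$ for a real formal field $X$. We work with $k$-jets from now on. Uniqueness of the Jordan decomposition gives
$$X=X_s+Y,\qquad\exp X_s=A_s,\qquad[X_s,Y]=0.$$
In particular $X_s$ commutes with $A_s$. So $X_s=Rx+\sum_\tau X_\tau$, where $R$ is real, $e^R=A_s$ and $RN=NR$.

For $\tau=(m,\lambda)\in\mathcal T$, indecomposability shows that the $\tau$-component of $[X_s,Y]=0$ is
$$[Rx,Y_\tau]+[X_\tau,Nx]=0.$$
Restrict this identity to $\ker N$ and project it to $\mathbb C^n/\operatorname{im}N$. The second bracket disappears. The image of $Y_\tau$ is nonzero, because $\ell_\kappa$ does not vanish on $\ker N$ and $v_\lambda\notin\operatorname{im}N$.

This image is thus a nonzero product of linear forms and a vector, invariant under $e^{tR}$. By unique factorization, $R$ preserves the line spanned by $\ell_\kappa|\ker N$ whenever $m_\kappa>0$. It also preserves the line spanned by $v_\lambda$ modulo $\operatorname{im}N$.

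In either situation, the eigenvalue on the line indexed by $\kappa$ is
$$\mu_\kappa:=\ell_\kappa(RN^{p_\kappa}v_\kappa).$$
To see this, evaluate on $N^{p_\kappa}v_\kappa$ in the first situation, and apply $\ell_\kappa N^{p_\kappa}$ in the second. Invariance of the product now gives $\sum_\kappa m_\kappa\mu_\kappa=\mu_\lambda$.

Consequently $e^{\mu_\kappa}=\kappa$ and $\mu_{\bar\kappa}=\overline{\mu_\kappa}$ for all $\kappa\in I$. Also $\langle d(\tau),\mu\rangle=0$ for all $\tau\in\mathcal T$, and hence for every type.

Define $B=\mu_\kappa\,\mathrm{Id}+N$ on $V_\kappa$ for $\kappa\in I$, and $B=R+N$ on the other eigenspaces. This is a real logarithm of $A$. A weak resonance of $B$ would exponentiate to a type $\tau$ with $\langle d(\tau),\mu\rangle\ne0$, which is impossible. So (W) holds.

Therefore, if (W) fails, no representative of the $k$-jet of $F$ embeds, even formally. ∎

## 7. Proof of Corollary 2

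If (W) holds and $\nu(A)=0$, all germs embed by [LLZ].

If (W) fails, or if (W) holds and $\nu(A)\ge2$, apply Theorem 1(d) or (c). Every finite extension of one fixed jet is then the jet of a germ that does not embed. So the non-embeddable germs form a nonempty set that does not have infinite codimension.

Finally, suppose (W) holds and $\nu(A)=1$. The linear map $A$ is degenerate, so some germ does not embed, by Theorem 1(a). By the same result, every non-embeddable germ satisfies $\hat a=0$.

In the Poincaré–Dulac procedure, each resonant coefficient of the normal form equals the corresponding coefficient of $\hat X$ plus a polynomial in coefficients of lower degree. So the vanishing of the $k$-jet of $\hat a$ defines an algebraic set of codimension at least $\lfloor(k-1)/2\rfloor$. By §2, the same holds among $k$-jets of maps. ∎

## References

[B1] G. R. Belitskii, Functional equations and local conjugacy of mappings of class $C^\infty$, *Math. USSR-Sb.* 20 (1973), 587–602.

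[B2] G. R. Belitskii, Equivalence and normal forms of germs of smooth mappings, *Russian Math. Surveys* 33:1 (1978), 107–177.

[B3] G. R. Belitskii, Smooth equivalence of germs of vector fields with a single zero eigenvalue or a pair of purely imaginary eigenvalues, *Funct. Anal. Appl.* 20 (1986), 253–259.

[C] K. T. Chen, Local diffeomorphisms: $C^\infty$ realization of formal properties, *Amer. J. Math.* 87 (1965), 140–157.

[DRR] F. Dumortier, P. R. Rodrigues, R. Roussarie, *Germs of Diffeomorphisms in the Plane*, Lecture Notes in Math. 902, Springer, 1981.

[K] N. Kopell, Commuting diffeomorphisms, *Proc. Sympos. Pure Math.* 14 (1970), 165–184.

[L] D. C. Lewis, On formal power series transformations, *Duke Math. J.* 5 (1939), 794–805.

[LLZ] W. Li, J. Llibre, X. Zhang, Extension of Floquet's theory to nonlinear periodic differential systems and embedding diffeomorphisms in differential flows, *Amer. J. Math.* 124 (2002), 107–127.

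[N] E. Nelson, *Topics in Dynamics I: Flows*, Princeton Univ. Press, 1969.

[RS] L. Reich, J. Schwaiger, Über einen Satz von Shl. Sternberg in der Theorie der analytischen Iterationen, *Monatsh. Math.* 83 (1977).

[Ri] J. Ribón, Embedding smooth and formal diffeomorphisms through the Jordan–Chevalley decomposition, arXiv:1107.3601.

[Ro] L. Rosier, Homogeneous Lyapunov function for homogeneous continuous vector field, *Systems Control Lett.* 19 (1992), 467–473.

[T] F. Takens, Normal forms for certain singularities of vectorfields, *Ann. Inst. Fourier* 23 (1973), 163–195.

[W] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.

[Z1] X. Zhang, The embedding flows of $C^\infty$ hyperbolic diffeomorphisms, *J. Differential Equations* 250 (2011), 2283–2298; arXiv:1407.7949.

[Z2] X. Zhang, Analytic integrable systems: analytic normalization and embedding flows, arXiv:1407.7945.
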